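\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{constr}[thm]{Construction}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Even cycles have linear saturation number in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_n$ is $C_{2\ell}$-saturated if it has no cycle of length $2\ell$, but acquires one whenever a further edge of $Q_n$ is added. The least number of edges in such a subgraph is denoted by $\sat(Q_n,C_{2\ell})$. We prove that $\sat(Q_n,C_{2\ell})=\Theta(2^n)$ for every fixed $\ell\ge3$, extending a theorem of Johnson and Pinto for the $4$-cycle. Moreover, for every $\ell\ge6$ we show that $\sat(Q_n,C_{2\ell})=(1+o(1))2^n$. For these cycles the saturation number is therefore asymptotic to the weak saturation number, which was determined by Morrison, Noel, and Scott.
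\end{abstract}

\section{Introduction}

Given graphs $H$ and $F$, a spanning subgraph $G$ of $H$ is \emph{$F$-saturated} if it contains no copy of $F$, while $G+e$ contains one for every $e\in E(H)\setminus E(G)$. The \emph{saturation number} $\sat(H,F)$ is the smallest number of edges in such a subgraph, and the Tur\'an number $\ex(H,F)$ is the largest.

Saturation numbers in complete graphs go back to Zykov \cite{Zykov} and to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. A theorem of K\'aszonyi and Tuza \cite{KT} states that $\sat(K_n,F)=O(n)$ for every fixed $F$. Cycles have received particular attention, and F\"uredi and Kim \cite{FK} showed that $\sat(K_n,C_t)=n+n/t+O(n/t^2+t^2)$. We refer to \cite{survey} for a survey.

In this paper the host graph is the hypercube $Q_n$, whose vertices are the elements of $\F_2^n$, two being adjacent if they differ in exactly one coordinate. Here no analogue of the K\'aszonyi--Tuza theorem is known. Choi and Guan \cite{CG} found $C_4$-saturated subgraphs with about a quarter of the edges of $Q_n$. Johnson and Pinto \cite{JP} disproved a conjecture that this is optimal by showing that
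\[
(3/2-o(1))2^n\le\sat(Q_n,C_4)<10\cdot2^n .
\]
Morrison, Noel, and Scott \cite{MNS} then proved that $\sat(Q_n,Q_m)=\Theta(2^n)$ for every fixed $m\ge2$, and Gandhi and Kim \cite{GK} obtained bounds for trees.

Morrison, Noel, and Scott also considered longer cycles. The \emph{weak saturation number} $\wsat(H,F)$ is the least number of edges in a spanning subgraph of $H$ to which the missing edges can be added, in some order, so that each lies in a copy of $F$ when it is added. It is a lower bound for $\sat(H,F)$.

\begin{thm}[Morrison, Noel, and Scott \cite{MNS}]\label{weak}
If $n\ge\ell\ge2$, then $\wsat(Q_n,C_{2\ell})=2^n-1$.
\end{thm}

This left open the problem of determining $\sat(Q_n,C_{2\ell})$. For $\ell\ge3$ we know of no earlier upper bound other than $\ex(Q_n,C_{2\ell})$. The latter is always $\Omega(\sqrt n\,2^n)$ by a standard random construction (see \cite{Conlon}), and for $C_6$ and $C_{10}$ it is a positive proportion of all the edges \cite{Chung,GM}. Our first result gives the order of magnitude of the saturation number for every even cycle.

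\begin{thm}\label{linear}
For every fixed $\ell\ge3$, we have $\sat(Q_n,C_{2\ell})=\Theta(2^n)$.
\end{thm}

Our second result gives the asymptotic value for all even cycles of length at least $12$.

\begin{thm}\label{asymp}
For every fixed $\ell\ge6$, we have $\sat(Q_n,C_{2\ell})=(1+o(1))2^n$. If $\ell\ge7$, then the $o(1)$ term is $O(n^{-1/3})$.
\end{thm}

Thus a saturated subgraph can have asymptotically as few edges as a spanning tree. By the results above, this is false for $C_4$ in the hypercube, and it is false for every sufficiently long fixed cycle in the complete graph. We also show that the $o(1)$ term is $\Omega(n^{2-2\ell})$, so for $\ell\ge7$ it lies between two powers of $n$.

Section~\ref{sec:prelim} contains some basic tools and the lower bound. In Section~\ref{sec:constr} we construct, for $\ell\ge4$, a sparse subgraph of $Q_n$ in which the ends of almost every edge of $Q_n$ are joined by a path of length $2\ell-1$. We show in Section~\ref{sec:girth} that this subgraph has no short cycles. The $6$-cycle, and the asymptotic result for the $12$-cycle, need separate arguments, which are given in Section~\ref{sec:short}.

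\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ is fixed, $n$ is large, and implicit constants depend only on $\ell$. We call the coordinates of a cube \emph{directions}, and write $e_d$ for the unit vector in direction $d$.

Let $G$ be a spanning subgraph of $Q_n$. An edge of $Q_n$ is \emph{bad} for $G$ if it is not in $G$ and its ends are not joined by a path of length $2\ell-1$ in $G$. The following standard observation, versions of which appear in \cite{JP} and \cite[Proposition~2.1]{BJLMO}, allows us to tolerate a few bad edges.

\begin{prop}\label{complete}
If a $C_{2\ell}$-free spanning subgraph $G$ of $Q_n$ has $b$ bad edges, then $\sat(Q_n,C_{2\ell})\le e(G)+b$.
\end{prop}

\begin{proof}
Take a maximal $C_{2\ell}$-free subgraph of $Q_n$ containing $G$. It is saturated, and each of its edges outside $G$ is bad for $G$.
\end{proof}

The lower bounds in both theorems hold simply because saturated subgraphs are connected. We can say a little more using a local version of the known fact that every spanning tree of a large cube has a long fundamental cycle (see \cite{LL}).

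\begin{prop}\label{lower}
If $\ell\ge2$ and $n\ge3\ell$, then $\sat(Q_n,C_{2\ell})\ge2^n-1+2^{n-3\ell}/n^{2\ell-2}$.
\end{prop}

\begin{proof}
Let $G$ be $C_{2\ell}$-saturated. Greedily choose at least $2^{n-3\ell}/n^{2\ell-2}$ vertices of $Q_{n-3\ell}$ at pairwise distance at least $2\ell-1$. For each chosen $z$, let $Z$ be a cycle in $Q_{3\ell}\times\{z\}$ whose directions are $1,\dots,3\ell,1,\dots,3\ell$ in this order. Distances along $Z$ agree with distances in $Q_n$. Join the ends of each edge of $Z$ by a path of length at most $2\ell-1$ in $G$, and let $H_z$ be the union of these paths. Every vertex of such a path is within distance $\ell-1$ of one of its ends, so the connected graphs $H_z$ are vertex-disjoint. As $G$ is connected, it suffices to show that each $H_z$ contains a cycle.

Suppose that $H_z$ is a tree. Choose three vertices which divide $Z$ into arcs of length $2\ell$. Some vertex of $H_z$ lies on all three of the paths in $H_z$ between these vertices, and it is therefore within distance $\ell-1$ of each arc. This gives three vertices, one on each arc, at pairwise distance less than $2\ell$. Since $Z$ has length $6\ell$, they lie on a subpath of $Z$ of length less than $2\ell$. Such a subpath cannot meet all three arcs, which is a contradiction.
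\end{proof}

If the directions of a cube are labelled by elements of a vector space over $\F_2$, we obtain a linear map $\pi$ sending each $e_d$ to the label of $d$. Let $T$ be a graph whose vertices lie in the image of $\pi$. A \emph{lift} of $T$ is a graph on $\pi^{-1}(V(T))$ formed by choosing, for each edge $\lambda\mu$ of $T$, a perfect matching of cube edges between $\pi^{-1}(\lambda)$ and $\pi^{-1}(\mu)$. Any direction labelled $\lambda+\mu$ provides such a matching. The girth of a lift is at least that of $T$. If $T$ is a tree, then a lift is a disjoint union of copies of $T$, each of which is mapped isomorphically onto $T$ by $\pi$.

For example, lifting a star gives the partition of a cube into stars centred on a Hamming code. Such partitions were used for spanners by Peleg and Ullman \cite{PU}, and for saturation in \cite{JP,MNS}.

\section{The construction}\label{sec:constr}

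Our graph consists of a spanning forest $G_0$ and a bounded number of graphs $G_i$, which we call \emph{routers}. To join the ends of an edge of $Q_n$, we walk from both ends through $G_0$ to a router, and then connect the two walks inside the router. Each router deals with one type of edge. This use of several gadgets attached to a common set of vertices, one for each type of added edge, also appears in \cite{MNS,GLP,BJLMO}. Inside a router, the position of a vertex determines the single direction in which it may cross, much as in the cube-connected cycles of Preparata and Vuillemin \cite{PV}.

Let $\ell\ge4$ and $k:=\lfloor(\ell-2)/4\rfloor$. Then
\begin{equation}\label{eq:k}
4k+2\le\ell\le4k+5,\qquad \ell\ge2k+4,\qquad\text{and}\qquad \ell\ge2k+5\ \text{ if }\ell\ge7.
\end{equation}
A \emph{parallel type} is a triple $(a,w,\varepsilon)$ with $a\in\{1,\dots,5\}$, $w\in\{0,\dots,k\}$ and $\varepsilon\in\{0,1\}$. When $\ell\ge7$ there is also a \emph{crossing type} $w$ for each $w\in\{2,\dots,k+1\}$. Let $I=\{1,\dots,M\}$ contain three indices of each type, so that $M=O(1)$. We denote the parameters of $i\in I$ by $a_i,w_i,\varepsilon_i$, setting $a_i:=5$ for crossing indices. Put
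\[
h_i:=\ell-3-k-w_i .
\]
By \eqref{eq:k}, we have $h_i\ge1$.

\begin{constr}[The forest]\label{forest}
Let $W_0\subseteq W$ be vector spaces over $\F_2$, where $W_0$ has dimension $\lceil\log_2(Mk+1)\rceil$ and $s:=|W|\le n^{1/3}$. We will choose $s$ later, but if $k=0$ we always take $s=1$. Define a tree $T$ on $W$ as follows. For each $i\in I$, take a path of length $k$ in $W_0$ from $0$ to a vertex $\tau_i$, called the $i$th \emph{leg}, so that different legs meet only at $0$. Join every remaining element of $W$ to $0$. Write $\delta(\lambda)$ for the distance from $\lambda$ to $0$ in $T$.

Let $N:=n-s+1$, and write the vertices of $Q_n$ as $(y,z)\in Q_{s-1}\times Q_N$. An edge is \emph{small} if it changes $y$ and \emph{large} if it changes $z$. Identify the directions of $Q_{s-1}$ with the non-zero elements of $W$, and let $\sigma:\F_2^{s-1}\to W$ be the resulting linear map. The forest $G_0$ is obtained by placing the lift of $T$ in $Q_{s-1}\times\{z\}$ for every $z$.
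\end{constr}

The \emph{parity} of a large edge $(y,z)(y,z+e_d)$ is the sum modulo $2$ of the coordinates of $z$ other than the $d$th. Opposite edges of a $4$-cycle of large edges have different parities.

Now suppose that $k\ge1$, and let $\lambda\in W\setminus W_0$ and $\mu\in W\setminus\{0,\lambda\}$. Adding $\lambda\mu$ to $T$ creates a cycle $C$ through $0$ of length $w+1$, where $w=1+\delta(\mu)$. We call
\[
v(C):=\sum_{\gamma\gamma'\in E(C)}e_{\gamma+\gamma'}\in\F_2^{s-1}
\]
a \emph{shift of type $w$}. Clearly $\sigma(v(C))=0$. Also $v(C)\ne0$, because $e_\lambda$ occurs exactly once in the sum. If $yy'$ is an edge of $Q_{s-1}$ with $\sigma(y)=\lambda$ and $\sigma(y')=\mu$, then the copies of $T$ containing $y$ and $y'$ are translates of each other by $v(C)$. In particular, they are disjoint.

\begin{constr}[The routers]\label{routers}
We proceed in four steps.

\emph{Step 1: allocating directions.} Partition the directions of $Q_N$ into sets $D_1,\dots,D_5$ of sizes between $N/6$ and $\lceil N/5\rceil$, with $|D_4|=|D_5|=\lceil N/5\rceil$. Let $q$ be the largest power of two with $3Mq\le N/6$, so that $q=\Theta(n)$. Let $K$ be a vector space over $\F_2$ of size $q$.

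Set $g(1)=2$, $g(2)=3$ and $g(3)=g(4)=g(5)=1$. Choose pairwise disjoint sets $A_i,B_i$ for $i\in I$, with $A_i,B_i\subseteq D_{g(a_i)}$, $|A_i|=2(q-1)$ and $|B_i|=q-1$. Divide $A_i$ into pairs indexed by $K\setminus\{0\}$. Since $g(g(a))\ne a$ for every $a$, there is a tournament on $I$ in which $i\to j$ implies $g(a_j)\ne a_i$. Fix one.

\emph{Step 2: a tree on $K^2$.} The \emph{tasks} of a parallel index $i$ are the vectors $e_d$ with $d\in D_{a_i}$. The tasks of a crossing index $i$ are the shifts of type $w_i$, of which there are at most $s^2$. In both cases there are at most $\lceil N/5\rceil$ tasks. Fix $\Omega\subseteq K$ with $0\in\Omega$ and $|\Omega|=1+\ell\lceil N/q\rceil=O(1)$. The tree $T_i$ consists of
\begin{itemize}
\item the \emph{root} $(0,0)$;
\item the \emph{centres} $(0,\beta)$ with $\beta\ne0$, each joined to the root;
\item the \emph{terminals} $(\alpha,\beta)$ with $\alpha\notin\Omega$ and $\beta\ne0$, where $(\alpha,\beta)$ is joined to $(0,\beta)$;
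\item for each task, a path of length $h_i$ starting at the root, called its \emph{arm}.
\end{itemize}
The non-root vertices of each arm are chosen in $(\Omega\setminus\{0\})\times K$, with a common second coordinate, so that different arms meet only at the root. This is possible because each second coordinate has room for $\lceil N/q\rceil$ arms. The last vertex of an arm is the \emph{port} of its task.

\emph{Step 3: lifting the tree.} Define $\pi_i:\F_2^N\to K^2$ by the following labelling.
\begin{itemize}
\item Both directions in pair $\alpha$ of $A_i$ have label $(\alpha,0)$. So do both directions in pair $\alpha$ of $A_j$, for every $j$ with $i\to j$.
\item The directions in $B_i$ have the labels $(0,\beta)$, one for each $\beta\ne0$.
\item For each arm, one direction is labelled by the first non-root vertex of the arm. These directions are taken from $D_4$ if $a_i\ne4$, and from $D_5$ if $a_i=4$.
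\item All other directions have label $(0,0)$. This includes every direction in $D_{a_i}$.
\end{itemize}

Let $R_i$ be the following lift of $T_i$. An edge between the root and a centre is lifted using its direction in $B_i$, and the first edge of an arm using its direction in $D_4\cup D_5$. Each later edge of an arm is lifted using a fixed direction from the appropriate pair in $A_i$. For the terminals, identify the values $00,10,11,01$ of a pair of coordinates with $0,1,2,3\in\Z_4$. If $\pi_i(z)$ is a terminal $(\alpha,\beta)$, join $z$ to the vertex obtained by adding $1\in\Z_4$ in pair $\alpha$ of $A_i$. This operation is a bijection and flips one coordinate with label $(\alpha,0)$, so it gives the required matching. Note that $R_i$ is invariant under translation by $e_d$ for $d\in D_{a_i}$.

\emph{Step 4: adding bridges.} Start with the union of the forests $\{y\}\times R_i$ over all $y\in\sigma^{-1}(\tau_i)$. We use the names root, centre, terminal, arm and port in these forests too. The router $G_i$ is obtained by adding the following paths, called \emph{bridges}.

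If $i$ is parallel, then for each task $e_d$ we add every edge $(y,z)(y,z+e_d)$ of parity $\varepsilon_i+h_i$ such that $\sigma(y)=\tau_i$ and $\pi_i(z)$ is the port of $e_d$.

If $i$ is crossing, then for each task $v$ we fix a cycle $C$ of length $w_i+1$ as above with $v(C)=v$, and an orientation of $C$. Consider any $z$ such that $\pi_i(z)$ is the port of $v$, and any unordered pair $\{y,y+v\}\subseteq\sigma^{-1}(\tau_i)$. We add one path between $(y,z)$ and $(y+v,z)$, by starting at one of them and following the directions of the edges of $C$ in order from $0$. The values of $\sigma$ on its internal vertices are the distinct elements $\tau_i+\gamma$ with $\gamma\in V(C)\setminus\{0\}$. So this is indeed a path, its internal vertices lie outside the forests above, and any one of its vertices determines it.

In both cases the bridges of $G_i$ are vertex-disjoint paths joining pairs of ports.
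\end{constr}

Let $X_i$ be the set of vertices of $G_i$ other than its terminals, and let $X:=\bigcup_{i\in I}X_i$. For each $i\in I\cup\{0\}$, delete from $G_i$ every edge which meets $X_j$ for some $j\in I\setminus\{i\}$. We define $G$ to be the spanning subgraph of $Q_n$ formed by all the remaining edges.

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item[\rm(1)] For distinct $i,j\in I$, the linear map $(\pi_i,\pi_j):\F_2^N\to K^4$ is surjective.
\item[\rm(2)] If $(y,z)\in X_i$, then $\pi_i(z)\in\Omega\times K$.
\item[\rm(3)] We have $e(G)\le2^n+O(2^n/s)$, and $O(2^n/s)$ edges of $Q_n$ meet $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), assume that $i\to j$. The directions in $A_i$, $B_i$, $A_j$ and $B_j$ give all the non-zero vectors of the forms $(\alpha,0,0,0)$, $(0,\beta,0,0)$, $(\alpha,0,\alpha,0)$ and $(0,0,0,\beta)$, and these span $K^4$. Statement (2) is immediate from the construction.

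For (3), the forest $G_0$ has fewer than $2^n$ edges, and $G_i$ without its bridges is a forest on at most $2^n/s$ vertices. There are $O(2^n/(sq))$ vertices with $\sigma(y)=\tau_i$ and $\pi_i(z)\in\Omega\times K$. These include the ends of all the bridges of $G_i$, which are disjoint and have bounded length. Hence the bridges have $O(2^n/(sq))$ edges and $|X|=O(2^n/(sq))$. As $q=\Theta(n)$, this proves (3).
\end{proof}

\begin{prop}\label{fewbad}
The number of large edges which are bad for $G$ is $O(2^n)$. If $\ell\ge7$, then the total number of bad edges is $O((1/s+s^2/n)2^n)$.
\end{prop}

\begin{proof}
Consider an edge $xx'$ of $Q_n$, where $x=(y,z)$ and $x'=(y',z')$. If it is large, with direction $d\in D_a$ and parity $\varepsilon$, we give it the type $(a,\delta(\sigma(y)),\varepsilon)$ and the task $e_d$. If $\ell\ge7$ and it is small, with $\sigma(y)\notin W_0$ and $\sigma(y')\ne0$, we give it the crossing type $1+\delta(\sigma(y'))$, and its task is the shift defined by $\sigma(y)$ and $\sigma(y')$. An index $i$ of the same type as $xx'$ is \emph{suitable} if neither $\sigma(y)$ nor $\sigma(y')$ is a non-zero vertex of the $i$th leg. At most one leg is excluded, so there are at least two suitable indices.

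Suppose that $i$ is suitable and that $\pi_i(z)$, which equals $\pi_i(z')$, is a terminal. From each of $x$ and $x'$, walk in $G_0$ to the copy of $\tau_i$. Then walk in $G_i$ through a centre and a root to the port of the task of $xx'$. The two walks are disjoint, as they use different components of $G_0$ and different copies of $T_i$. The two ports differ by the task and are joined by a bridge. Indeed, in the parallel case each of the $2+h_i$ steps in $G_i$ changes the parity, so the ports span an edge of parity $\varepsilon_i+h_i$. We obtain a path from $x$ to $x'$, which we call the \emph{$i$-route}. Its length is
\[
2(w_i+k)+2(2+h_i)+1\qquad\text{or}\qquad(w_i+2k)+2(2+h_i)+(w_i+1)
\]
in the parallel and crossing cases respectively. Both expressions equal $2\ell-1$. By Lemma~\ref{basic}(2), the parts of the route in $G_0$ avoid $X_i$. So the route lies in $G$ provided that it avoids $X_j$ for all $j\ne i$.

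Now fix $y$, the direction of the edge and, for large edges, the parity. This fixes the task and the suitable indices, and we count choices of $z$.

\begin{claim}\label{hit}
Let $i$ be suitable, let $j\ne i$, and let $P\subseteq K^2$. There are at most $2\ell|P|2^N/q^2$ choices of $z$ for which the $i$-route exists and contains a vertex $(y^*,z^*)$ with $\pi_j(z^*)\in P$.
\end{claim}

\begin{proof}
The value of $\pi_i(z)$ determines the directions of the large edges along the route, up to choices within pairs of $A_i$. The two directions in such a pair have the same label under $\pi_j$. So $\pi_i(z)$ determines $\pi_j(z^*)+\pi_j(z)$ for each of the $2\ell$ vertices of the route. By Lemma~\ref{basic}(1), $\pi_j(z)$ is uniformly distributed over the $z\in\F_2^N$ with a given value of $\pi_i(z)$, and the claim follows.
\end{proof}

There are $O(2^N/q)$ choices of $z$ for which $\pi_i(z)$ is not a terminal. Taking $P=\Omega\times K$ in the claim shows that the $i$-route meets $\bigcup_{j\ne i}X_j$ for $O(2^N/q)$ choices of $z$. Summing over $y$, the direction and the parity, we find that $O(n2^n/q)=O(2^n)$ large edges are bad.

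Now let $\ell\ge7$, so that $k\ge1$. Suppose that, for each crossing index $j$, the proportion of elements of $K^2$ which are not terminals of $T_j$ is at most $\theta$, and the proportion which are ports is at most $\varphi$. By Lemma~\ref{basic}(3), we may discard the edges meeting $X$ at a cost of $O(2^n/s)$.

There are $O(2^n/s)$ small edges with $\sigma(y),\sigma(y')\in W_0$. The remaining small edges with $\sigma(y)\notin W_0$ and $\sigma(y')=0$ belong to $G$. Every other small edge has a type, after possibly exchanging its ends, and the argument above shows that $O(s(\theta+1/q)2^n)$ of these are bad.

For a large edge we use two suitable indices $i$ and $i'$. By Lemma~\ref{basic}(1), there are only $O(2^N/q^2)$ choices of $z$ for which neither route exists. Each $\tau_j$ is a leaf of $T$, so no internal vertex of the $i$-route has $\sigma$-value $\tau_j$ with $j\ne i$. The $i$-route can therefore meet $X_j$ only in an internal vertex of a bridge, and then $j$ is a crossing index. Applying the claim with $P$ the set of ports of $T_j$, this happens for $O(\varphi2^N)$ choices of $z$. The same holds for $i'$. Altogether, the number of bad edges is
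\begin{equation}\label{eq:bad}
O\big((1/s+s/n+s\theta+n\varphi)2^n\big).
\end{equation}
We may take $\theta=O(1/n)$ and $\varphi=O(s^2/n^2)$, which gives the result.
\end{proof}

\section{Completing the proofs of Theorems \ref{linear} and \ref{asymp}}\label{sec:girth}

It remains to show that $G$ is $C_{2\ell}$-free. In fact it has no shorter cycles either.

\begin{prop}\label{girth}
For every $\ell\ge4$, the graph $G$ has no cycle of length at most $2\ell$.
\end{prop}

We first deduce the two theorems, apart from the cases treated in Section~\ref{sec:short}.

\begin{proof}[Proof of Theorem~\ref{linear} for $\ell\ge4$ and Theorem~\ref{asymp} for $\ell\ge7$]
The lower bounds follow from Proposition~\ref{lower}. For Theorem~\ref{linear}, take $s=|W_0|=O(1)$. Then $Q_n$ has $O(2^n)$ small edges, so by Lemma~\ref{basic} and Proposition~\ref{fewbad} the graph $G$ has $O(2^n)$ edges and $O(2^n)$ bad edges. For Theorem~\ref{asymp}, let $s$ be the largest power of two not exceeding $n^{1/3}$. Then $G$ has at most $(1+O(n^{-1/3}))2^n$ edges and $O(n^{-1/3}2^n)$ bad edges. In both cases we conclude using Propositions~\ref{girth} and~\ref{complete}.
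\end{proof}

\begin{proof}[Proof of Proposition~\ref{girth}]
A \emph{link} in $G_i$ is a path between two roots consisting of an arm, a bridge and another arm. Set $p:=2\ell-5-4k$, and note that $p\ge\max\{3,\ell-3\}$ by \eqref{eq:k}. In a parallel router, links have length $2h_i+1\ge p$. In a crossing router, they have length $2h_i+w_i+1\ge2\ell-6-3k\ge p$. The non-root vertices of arms and bridges have degree at most two in $G_i$. Hence, if a cycle in $G_i$ or a path between terminals of $G_i$ uses an edge of an arm or a bridge, then it contains a whole link through that edge.

\begin{claim}
No router $G_i$ contains a cycle of length at most $2\ell$.
\end{claim}

\begin{proof}
Terminals have degree one, and a centre has only one neighbour which is not a terminal. So a cycle in $G_i$ is a union of links. The ends of a link differ by its task, and each root lies in at most one link for each task. Thus the links define a simple graph on the roots.

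If $i$ is parallel, the edges of this graph are large edges of $Q_n$ of parity $\varepsilon_i$. The graph is therefore bipartite and $C_4$-free, and every cycle in $G_i$ has length at least $6p\ge9+3(\ell-3)>2\ell$.

If $i$ is crossing, every cycle in $G_i$ has length at least $3(2\ell-6-3k)$. This exceeds $2\ell$ when $4\ell>9k+18$, which follows from $\ell\ge7$ if $k=1$, and from $\ell\ge4k+2$ if $k\ge2$.
\end{proof}

Suppose that $Z$ is a cycle of length at most $2\ell$ in $G$. It does not lie in the forest $G_0$ or in a single router. All the edges of $G$ at a vertex of $X_i$ belong to $G_i$. Therefore $Z$ consists of $t\ge1$ \emph{excursions}, separated by possibly trivial paths in $G_0$, where an excursion is a path in some router between two distinct terminals of that router.

Each component of $G_0$ contains only one copy of $\tau_i$, and terminals have degree one in $G_i$. It follows that $t\ge2$ and that cyclically consecutive excursions lie in different routers. In particular, each of the $t$ paths in $G_0$ has length exactly $2k$.

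Every excursion has length at least $2$, and one containing a link has length at least $p+4$. If $Z$ contained a link, its length would be at least
\[
(p+4)+2+4k=2\ell+1.
\]
So each excursion in $G_i$ either has length $2$ and uses only directions from $A_i$, or has length $4$, passes through a root, and uses two directions from $A_i$ and two distinct directions from $B_i$. The sets $A_i\cup B_i$ are disjoint, and $G_0$ uses none of their directions. Since the ends of an excursion are distinct and $Z$ is closed, every router which contains an excursion contains at least two.

We have $t(2+2k)\le2\ell\le8k+10$, so $t\le5$. Among at most five cyclically ordered excursions, any three include two which are consecutive. So every router that is used contains exactly two excursions. Hence $t=4$, and the excursions alternate between two routers $G_i$ and $G_j$, where we may assume that $i\to j$. Their total length is at most $2\ell-8k\le10$, so at most one of them has length $4$. If exactly one did, then the coordinates it changes in $B_i\cup B_j$ would never be changed back. Thus all four have length $2$.

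Orient $Z$. Let the first coordinate of $\pi_i$ be $\alpha$ at the start of the first excursion in $G_i$ and $\alpha'$ at its end. The two ends are distinct neighbours of one centre, so $\alpha\ne\alpha'$. This excursion adds $1\in\Z_4$ in pair $\alpha$ of $A_i$ and subtracts $1$ in pair $\alpha'$. The second excursion in $G_i$ must undo these changes. Since $1\ne-1$ in $\Z_4$, it has to add $1$ in pair $\alpha'$, and so it starts at a vertex where the first coordinate of $\pi_i$ is $\alpha'$.

However, between these two excursions $Z$ uses only small edges and one excursion in $G_j$. The latter flips one coordinate in each of two different pairs $\gamma,\gamma'$ of $A_j$. As $i\to j$, it changes the first coordinate of $\pi_i$ by $\gamma+\gamma'\ne0$. This is a contradiction.
\end{proof}

\section{The $6$-cycle and the $12$-cycle}\label{sec:short}

For the $6$-cycle there is no room for arms. Instead we use the following colouring, which was also applied to saturation in \cite{MNS}.

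\begin{thm}[Conder \cite{Conder}]\label{conder}
The edges of any hypercube can be coloured with three colours so that no $4$-cycle or $6$-cycle is monochromatic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{linear} for $\ell=3$]
Let $n\ge6$. Partition the directions into sets $D_1,D_2$ of size at least $\lfloor n/2\rfloor$, and colour the cube on each $D_i$ as in Theorem~\ref{conder}. Let $q$ be the largest power of two with $q-1\le\lfloor n/2\rfloor$, so that $q\ge4$ and $q>n/4$. Let $K$ be a vector space over $\F_2$ of size $q$, and fix a set $\Omega=\{0,\omega_1,\omega_2,\omega_3\}\subseteq K$ of size four.

For $i\in\{1,2\}$, define $\pi_i:\F_2^n\to K$ by labelling $q-1$ directions of $D_i$ with the non-zero elements of $K$, and all other directions with $0$. Let $G_i$ consist of the lift of the star on $K$ with centre $0$, together with the following \emph{coloured edges}: for each colour $c$, all edges within $\pi_i^{-1}(\omega_c)$ whose projection to the cube on $D_{3-i}$ is an edge of colour $c$. Put $X_i:=\pi_i^{-1}(\Omega)$, so that vertices outside $X_i$ have degree one in $G_i$. Form $G$ by deleting from each $G_i$ the edges meeting $X_{3-i}$ and taking the union.

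Let $xx'$ be an edge avoiding $X_1\cup X_2$, with direction $d\in D_{3-i}$, whose projection has colour $c$. Let $u$ be the neighbour of $x$ in $G_i$, and let $u'$ be the neighbour of $u$ with $\pi_i(u')=\omega_c$. Then $x,u,u',u'+e_d,u+e_d,x'$ is a path in $G_i$. It avoids $X_{3-i}$, so it lies in $G$. Thus every bad edge meets $X_1\cup X_2$, as does every edge of $G$. There are at most $8n2^n/q<32\cdot2^n$ such edges. By Proposition~\ref{complete}, it remains to show that $G$ has no $6$-cycle $Z$.

Suppose first that $Z\subseteq G_i$, so that $V(Z)\subseteq X_i$. If $Z$ avoids $\pi_i^{-1}(0)$, then it projects to a monochromatic $6$-cycle, which is impossible. Each visit to $\pi_i^{-1}(0)$ uses two edges and moves between different sets $\pi_i^{-1}(\omega_c)$, so there are at least two visits. Consecutive visits are separated by at least one coloured edge. Hence $Z$ has exactly two visits and two coloured edges, and these edges have different colours. But no other edge of $Z$ changes a coordinate in $D_{3-i}$, so the two edges have the same projection, a contradiction.

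Otherwise $Z$ splits into paths lying alternately in $G_1$ and $G_2$, where the ends of a path in $G_i$ lie outside $X_i$. Such a path has length at least $5$ if it contains a coloured edge, and length $2$ if it does not. The number of paths is even, so their total length cannot be $6$.
\end{proof}

For the $12$-cycle, the arms of a crossing router would have length zero. We therefore attach the ports directly to the centres, using a graph of large girth in place of a tree.

\begin{proof}[Proof of Theorem~\ref{asymp} for $\ell=6$]
Here $k=1$ and $p=3$. Include in $I$ three indices of crossing type $2$, and fix a power of two $s\ge|W_0|$ which does not depend on $n$. We follow Section~\ref{sec:constr}, changing only the definition of $T_i$ for the three crossing indices.

We need a finite bipartite graph $\Gamma$ of girth greater than $12$, whose two sides we call centres and ports, with the following properties. Each port is assigned a shift of type $2$ as its task and has degree $s^4$, and each centre has exactly one neighbour with each task. To obtain $\Gamma$, take the free product of cyclic groups of order $s^4$, with one factor for each task. A free product of finite groups is residually finite \cite{Gruenberg}, so it has a finite quotient in which no non-empty reduced word with at most six syllables is trivial. Let the centres be the elements of this quotient and the ports be the left cosets of the images of the factors, with adjacency given by containment. A cycle of length $2t$ would give a trivial reduced word with $t$ syllables, so the girth exceeds $12$.

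Form $T_i$ by placing $\lfloor q/|V(\Gamma)|\rfloor$ disjoint copies of $\Gamma$ on $\{0\}\times K$, and joining each centre $(0,\beta)$ to the terminals $(\alpha,\beta)$ with $\alpha\notin\Omega$. There are no roots or arms. Lift the edges of $\Gamma$ using the directions in $B_i$. Lift the edges at terminals and add bridges at all ports as before, and define $G$ as before.

Lemma~\ref{basic} still holds, since the lifts of $\Gamma$ contribute only $O(s2^n/q)$ edges. The route of a small edge now takes two steps in $G_0$ from each end, then two steps to a port with the correct task, and crosses a bridge of length $3$. It has length $11$, and the proof of \eqref{eq:bad} is unchanged. There are at most $s^2$ tasks, so at most an $s^{-2}$ proportion of the vertices of $\Gamma$ are ports. We may thus take $\theta=s^{-2}+o(1)$ and $\varphi=1/(s^2q)$. Hence, once $n$ is large in terms of $s$, there are $O(2^n/s)$ bad edges.

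Next we check that a new router has no cycle of length at most $12$. A cycle with no bridge lies in a lift of $\Gamma$, and so is longer than this. A cycle cannot contain exactly one bridge, as only bridges change $y$. Consecutive bridges are separated by at least two edges, so a cycle with three or more bridges has length at least $15$. If there are exactly two bridges, then they have the same task. Distinct ports with the same task are at distance at least $4$ in a lift of $\Gamma$, so the cycle has length at least $14$.

Finally, suppose that a cycle of length at most $12$ splits into $t$ excursions, as in the proof of Proposition~\ref{girth}. An excursion containing a bridge still has length at least $7=p+4$, so again there are none. As before, every router that is used contains at least two excursions and consecutive excursions lie in different routers. So $t\ge4$ and the cycle has length at least $16$, a contradiction.

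By Proposition~\ref{complete}, $\limsup_{n\to\infty}\sat(Q_n,C_{12})/2^n\le1+O(1/s)$. Since $s$ can be arbitrarily large, the result follows.
\end{proof}

\section{Conclusion and open problems}

We have shown that every even cycle has saturation number $\Theta(2^n)$ in the hypercube. The leading constant is $1$ for cycles of length at least $12$, whereas $\sat(Q_n,C_4)\ge(3/2-o(1))2^n$. Our arguments do not decide what happens for the three lengths in between.

\begin{qn}
For which $\ell\in\{3,4,5\}$ is $\sat(Q_n,C_{2\ell})=(1+o(1))2^n$?
\end{qn}

For $\ell\ge7$, Theorem~\ref{asymp} and Proposition~\ref{lower} place $\sat(Q_n,C_{2\ell})-2^n$ between $\Omega(2^n/n^{2\ell-2})$ and $O(2^n/n^{1/3})$. We have not tried to optimise either exponent.

\begin{qn}
What is the order of magnitude of $\sat(Q_n,C_{2\ell})-2^n$ for a fixed large $\ell$?
\end{qn}

Finally, the bound $O(2^n)$ is now known for subcubes and for all even cycles. It would be interesting to know whether the K\'aszonyi--Tuza theorem holds in the hypercube in full.

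\begin{qn}
Is $\sat(Q_n,F)=O(2^n)$ for every fixed non-empty subgraph $F$ of a hypercube?
\end{qn}

\begin{thebibliography}{99}

\bibitem{BJLMO} N.~Behague, T.~Johnston, S.~Letzter, N.~Morrison, and S.~Ogden. The rainbow saturation number is linear. \emph{SIAM J. Discrete Math.}, 38:1239--1249, 2024.

\bibitem{CG} S.~Choi and P.~Guan. Minimum critical squarefree subgraph of a hypercube. \emph{Congr. Numer.}, 189:57--64, 2008.

\bibitem{Chung} F.~R.~K. Chung. Subgraphs of a hypercube containing no small even cycles. \emph{J. Graph Theory}, 16:273--286, 1992.

\bibitem{Conder} M.~Conder. Hexagon-free subgraphs of hypercubes. \emph{J. Graph Theory}, 17:477--479, 1993.

\bibitem{Conlon} D.~Conlon. An extremal theorem in the hypercube. \emph{Electron. J. Combin.}, 17:R111, 2010.

\bibitem{survey} B.~L. Currie, J.~R. Faudree, R.~J. Faudree, and J.~R. Schmitt. A survey of minimum saturated graphs. \emph{Electron. J. Combin.}, DS19, second edition, 2021.

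\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal, and J.~W. Moon. A problem in graph theory. \emph{Amer. Math. Monthly}, 71:1107--1110, 1964.

\bibitem{FK} Z.~F\"uredi and Y.~Kim. Cycle-saturated graphs with minimum number of edges. \emph{J. Graph Theory}, 73:203--215, 2013.

\bibitem{GK} K.~Gandhi and C.~Kim. Saturation number of trees in the hypercube. arXiv:1409.7983, 2014.

\bibitem{GLP} A.~Gir\~ao, D.~Lewis, and K.~Popielarz. Rainbow saturation of graphs. \emph{J. Graph Theory}, 94:421--444, 2020.

\bibitem{GM} A.~Grebennikov and J.~P. Marciano. $C_{10}$ has positive Tur\'an density in the hypercube. \emph{J. Graph Theory}, 2025.

\bibitem{Gruenberg} K.~W. Gruenberg. Residual properties of infinite soluble groups. \emph{Proc. London Math. Soc. (3)}, 7:29--62, 1957.

\bibitem{JP} J.~R. Johnson and T.~Pinto. Saturated subgraphs of the hypercube. \emph{Combin. Probab. Comput.}, 26:52--67, 2017.

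\bibitem{KT} L.~K\'aszonyi and Z.~Tuza. Saturated graphs with minimal number of edges. \emph{J. Graph Theory}, 10:203--210, 1986.

\bibitem{LL} L.~Lin and Y.~Lin. Minimum tree-stretch of Hamming graphs and higher-dimensional grids. arXiv:1807.08252, 2018.

\bibitem{MNS} N.~Morrison, J.~A. Noel, and A.~Scott. Saturation in the hypercube and bootstrap percolation. \emph{Combin. Probab. Comput.}, 26:78--98, 2017.

\bibitem{PU} D.~Peleg and J.~D. Ullman. An optimal synchronizer for the hypercube. \emph{SIAM J. Comput.}, 18:740--747, 1989.

\bibitem{PV} F.~P. Preparata and J.~Vuillemin. The cube-connected cycles: a versatile network for parallel computation. \emph{Comm. ACM}, 24:300--309, 1981.

\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
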